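\documentclass[11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\C}{{\mathbb C}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\Q}{{\mathbb Q}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\sV}{{\mathcal V}}
\newcommand{\sE}{{\mathcal E}}
\newcommand{\sI}{{\mathcal I}}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Dec}{Dec}
\DeclareMathOperator{\Ine}{Ine}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\MW}{MW}

\title[Inertia groups on K3 and Coble surfaces]{Inertia groups on K3 surfaces of large Picard number and on Coble surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

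\begin{document}

\begin{abstract}
We show that a complex projective K3 surface of Picard number at least $12$ has an automorphism of positive entropy if and only if it contains a smooth rational curve whose inertia group contains a non-commutative free group. The bound $12$ is optimal. We also show that Coble surfaces whose K3 cover has Picard number $11$ and whose boundary curve has non-trivial inertia group are dense in moduli.
\end{abstract}

\maketitle

\section{Introduction}

All varieties in this paper are defined over $\C$. For a curve $C$ on a smooth projective surface $S$, the decomposition group and the inertia group are
$$\Dec(C)=\{g\in\Aut(S)\mid g(C)=C\},\qquad \Ine(C)=\{g\in \Dec(C)\mid g|_C=id_C\}.$$
We say that $\Ine(C)$ is \emph{large} if it contains $\Z*\Z$ and an element of positive entropy.

Let $\sV$ be the variety of irreducible plane sextics with ten nodes. Blowing up the nodes of $\Sigma\in\sV$ gives a Coble surface $Y$. The proper transform $B\simeq\PP^1$ of $\Sigma$ is the only member of $|-2K_Y|$, so there is a restriction map $\rho_Y:\Aut(Y)\to\Aut(B)$ with kernel $\Ine(B)$. The double cover $\tilde Y\to Y$ branched along $B$ is a K3 surface. Let $\sV^\circ\subset\sV$ be the set where its Picard number takes the least possible value $11$. A very general sextic lies in $\sV^\circ$ (see \cite{DK13}).

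\begin{question}[Coble \cite{Co19}]\label{ques}
Is $\rho_Y$ injective for generic $\Sigma$?
\end{question}

See \cite{AD20}, \cite{Pi26a}, \cite{Pi26b} for the history and the present state of this question. The work closest to ours is that of Oguiso and Yu, which extends \cite{Og19}. They consider K3 surfaces $X$ with $\NS(X)^*/\NS(X)\simeq(\Z/2)^a$ and $\rho(X)+a=22$. If $\rho(X)\ge12$, they find a smooth rational curve with large inertia group \cite[Theorem 1.3 (1)]{OY19}, and they do the same for singular K3 surfaces \cite[Theorem 1.4]{OY19}. Their result for $\rho(X)=11$ says that $\Ine(B)$ is either trivial or large for each $\Sigma\in\sV^\circ$ \cite[Theorem 1.3 (2)]{OY19}.

Our first result is that the second alternative occurs near every Coble surface.

\begin{theorem}\label{thm:coble}
\begin{enumerate}
\item The sextics $\Sigma\in\sV^\circ$ for which $\Ine(B)$ is large and not finitely generated are dense in $\sV$ in the Euclidean topology.
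\item For very general $\Sigma$, either $\rho_Y$ is injective or $\Ine(B)$ is not finitely generated.
\end{enumerate}
\end{theorem}

So the answer to Question \ref{ques} is negative if ``generic'' means lying in a non-empty open set, or lying in $\sV^\circ$, or both. We do not decide the question for very general $\Sigma$.

Our main result removes the hypothesis on the discriminant group from \cite[Theorem 1.3 (1)]{OY19}. Root lattices are positive definite in this paper, and $U$ is the hyperbolic plane.

\begin{theorem}\label{thm:main}
For a projective K3 surface $X$ with $\rho(X)\ge12$, the following are equivalent.
\begin{enumerate}
\item $X$ has an automorphism of positive entropy.
\item $X$ contains a smooth rational curve with large inertia group.
\item $\NS(X)$ is neither $2$-elementary with $\rho(X)+a<22$, nor isometric to $U\oplus M(-1)$ with $M$ one of the fifteen lattices
\begin{equation}\label{list}
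\begin{gathered}
D_8\oplus A_2,\quad D_8\oplus A_3,\quad D_7\oplus A_3,\quad E_6\oplus A_2^{2},\quad E_8\oplus M_0,\ \text{ where}\\
M_0=A_2,\,A_3,\,A_4,\,A_5,\,D_5,\,D_7,\,E_6,\ A_2\oplus A_1,\ A_2^{2},\ A_3\oplus A_1,\ A_1\oplus\langle4\rangle.
\end{gathered}
\end{equation}
\end{enumerate}
The implication $(1)\Rightarrow(2)$ fails for $\rho(X)=11$.
\end{theorem}

The new assertion is $(1)\Rightarrow(2)$. The K3 surfaces which do not satisfy (1) were classified by Nikulin \cite{Ni81} and, with computer assistance, by Yu \cite{Yu24} and Brandhorst--Mezzedimi \cite{BM22}. We prove by hand the part of the last two classifications that we need.

Section \ref{sec:crit} gives criteria for largeness. One is taken from \cite{OY19}. Another uses the inversion of an elliptic fibration, and applies even when no two smooth rational curves have intersection number one. In Section \ref{sec:sub} we pass from a lattice to its sublattices of finite index; the corresponding step for entropy is due to Yu \cite[Section 3]{Yu24}. The remaining lattices are treated in Section \ref{sec:basic}, using Kneser's $2$-neighbours. Theorem \ref{thm:main} is proved in Section \ref{sec:zero} and Theorem \ref{thm:coble} in Section \ref{sec:coble}.

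\section{Criteria for large inertia groups on K3 surfaces}\label{sec:crit}

The results of this section that we use later are Theorem \ref{thm:crit} and Corollary \ref{cor:crit}. Let $X$ be a projective K3 surface. We identify a genus one fibration with its fiber class $F$, and call it \emph{infinite} if the Mordell--Weil group $\MW(F)$ of its Jacobian is infinite. This group acts faithfully on $X$. Its elements of infinite order act on the hyperbolic space of $\NS(X)$ as parabolic isometries with fixed point $F$.

\begin{theorem}\label{thm:crit}
Let $F_1\ne F_2$ be infinite fibrations and let $C$ be a smooth rational curve with $(C,F_1)=(C,F_2)=0$. Then $\Ine(C)$ is large in each of the following cases.
\begin{enumerate}
\item There is a smooth rational curve $C'$ with $(C,C')=1$ and $(C',F_1)=(C',F_2)=0$.
\item Some $\iota\in\Ine(C)$ sends $F_1$ to $F_2$.
\end{enumerate}
\end{theorem}

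\begin{proof}
Choose $g_i\in\MW(F_i)$ of infinite order preserving all fiber components of $F_i$. Since $g_1,g_2\in\Dec(C)$, this group acts on hyperbolic space, with finite kernel, as a non-elementary discrete group. An infinite normal subgroup of such a group has the same limit set, and hence contains a Schottky group of rank two \cite[Chapter 12]{Ra06}. So it suffices to show that $\Ine(C)$ is infinite.

Case (1) is \cite[Corollary 3.7]{OY19}: high powers of $g_1,g_2$ generate $\Z*\Z$, whose image in $\Aut(C)$ fixes $C\cap C'$ and is therefore solvable. In case (2), the elements $g_1^n\iota g_1^{-n}\in\Ine(C)$ send $F_1$ to the pairwise distinct classes $g_1^n(F_2)$.
\end{proof}

Curves $C,C'$ as in (1) exist whenever $F_1$ and $F_2$ are orthogonal to a copy of $A_2(-1)$. Indeed, the $(-2)$-classes orthogonal to the nef and big class $F_1+F_2$ form a root system whose simple roots are smooth rational curves.

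All our lattices are even. For a positive definite lattice $M$, we write the form as $x\cdot y$, call $x^2$ the norm of $x$, and call vectors of norm $2$ roots. We say that $M$ is \emph{deficient} if its roots do not span $M_\Q$. We write $q_M$ for the discriminant form, and $M\sim K$ if $M$ and $K$ lie in the same genus. The lattice $S(M):=U\oplus M(-1)$ is unique in its genus \cite[Corollary 1.13.3]{Ni80}. The \emph{frame} of a fibration $F$ is $(F^\perp/\Z F)(-1)$. By the Shioda--Tate formula, $F$ is infinite if and only if its frame is deficient.

\begin{lemma}\label{lem:U}
If $\rho(X)\ge12$, then $\NS(X)\simeq S(M)$ for some $M$. For each overlattice $K$ of $M$, the lattice $S(K)$ is the N\'eron--Severi lattice of a K3 surface.
\end{lemma}

\begin{proof}
For $\rho(X)\ge13$, the first assertion follows from \cite[Corollary 1.13.5]{Ni80}. For $\rho(X)=12$, the transcendental lattice $T$ has signature $(2,8)$. The conditions in the existence theorem \cite[Theorem 1.10.1]{Ni80} are the same for the signatures $(2,8)$ and $(10,0)$. So there is an $M$ of rank $10$ with $q_M=q_T$, and then $\NS(X)\simeq S(M)$.

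The isotropic subgroup $K/M$ defines an overlattice of $T$, which glues with $S(K)$ to the K3 lattice. Now apply the surjectivity of the period map.
\end{proof}

Let $\NS(X)=S(M)$, let $e,f$ be the standard isotropic basis of $U$, and fix any Weyl chamber of $M$. After applying reflections and a sign, we may assume that $e$ is an elliptic fibration with zero section $O=f-e$. We may also assume that the components of its reducible fibers are the classes $-r$, with $r$ a simple root, and $e+\tilde r$, with $\tilde r$ the highest root of an irreducible component.

For $x\in M_\Q$ put $f_x=f+x+\frac{x^2}{2}e$. Every genus one fibration other than $e$ is a multiple of some $f_x$. The $(-2)$-classes orthogonal to $e$ are the $r+ke$, with $r$ a root and $k\in\Z$. Those having intersection number $b>0$ with $e$ are
$$\delta_{w,b}=bf_{w/b}-e/b,\qquad w\in M,\quad w^2\equiv2 \pmod{2b}.$$
We have
\begin{equation}\label{eq:int}
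(r+ke,f_x)=k-r\cdot x,\qquad (\delta_{w,b},f_x)=\frac b2\Big(x-\frac wb\Big)^2-\frac1b .
\end{equation}
Thus $f_x$ is nef if and only if $x$ lies in the \emph{alcove}, given by $0\le r\cdot x\le1$ for all positive roots $r$, and $(x-w/b)^2\ge2/b^2$ for all $\delta_{w,b}$. The map
\begin{equation}\label{eq:proj}
ae+bf+w\mapsto w-bx
\end{equation}
identifies the frame of the fibration proportional to $f_x$ with a lattice in $M_\Q$.

Norms are constant modulo $4$ on each class of $M/2M$. We call $v\in M$ \emph{reduced} if it is dominant and is a shortest vector of $v+2M$. We call $v$ \emph{admissible} if moreover $v^2\in4\Z$ and $v^2\ge8$. When only one vector is involved, dominance can be arranged by the choice of the chamber.

\begin{lemma}\label{lem:nb}
If $v$ is admissible, then $F_v=2f_{v/2}$ is a genus one fibration. The roots of its frame $M_v$ are the roots $r\in M$ with $r\cdot v$ even, and the vectors $u/2$ with $u\in v+2M$ and $u^2=8$. Moreover $\det M_v$ is $\det M$ or $\frac14\det M$, and $M_v\sim M$ if $v\notin2M^*$.
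\end{lemma}

\begin{proof}
The class $F_v$ is integral, primitive and isotropic. Since $(v-2r)^2\ge v^2$ for each root $r$, the point $v/2$ lies in the alcove. By \eqref{eq:int}, $(\delta_{w,1},F_v)\ge0$. For $b\ge2$ the integer $(\delta_{w,b},F_v)$ is at least $-2/b$. It could be negative only for $b=2$ and $w=v$, which is excluded by $w^2\equiv2\pmod 4$. So $F_v$ is nef.

As $(F_v,e)=2$, each root of the frame is represented by a class $r+ke$ or $\delta_{w,1}$. Now \eqref{eq:int} and \eqref{eq:proj} give the list of roots. Finally, $(F_v,\NS(X))=d\Z$ with $d\le2$, and $\det M_v=\det M/d^2$. If $v\notin 2M^*$, then $d=1$, so $\NS(X)\simeq S(M_v)$.
\end{proof}

\begin{corollary}\label{cor:crit}
The surface $X$ has a smooth rational curve with large inertia group in each of the following cases.
\begin{enumerate}
\item There is an admissible $v$, pairing evenly with some $A_2\subset M$, such that $M$ and $M_v$ are deficient.
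\item There are admissible $v\ne v'$, both orthogonal to the same $A_2\subset M$, such that $M_v$ and $M_{v'}$ are deficient.
\end{enumerate}
\end{corollary}

\begin{proof}
The classes $r+\frac12(r\cdot v)e$ with $r\in A_2$ are orthogonal to $e,F_v$ in case (1), and to $F_v,F_{v'}$ in case (2). Apply Theorem \ref{thm:crit} (1).
\end{proof}

\section{Sublattice case}\label{sec:sub}

This section consists of Theorem \ref{thm:sub}, which reduces the problem to lattices that are nearly maximal.

\begin{definition}
A \emph{seed} is a deficient lattice whose root system has an irreducible component of a type other than $A_1$ and $D_4$.
\end{definition}

\begin{theorem}\label{thm:sub}
Let $\NS(X)\simeq S(M)$. Assume that $M$ has an overlattice $K\neq M$ whose genus contains a seed. Then $X$ has a smooth rational curve with large inertia group.
\end{theorem}

\begin{proof}
Transporting the inclusions $M\otimes\Z_p\subset K\otimes\Z_p$ by local isometries changes $M$ only within its genus. So we may assume that $K$ is a seed. Then $M$ is deficient and $e$ is infinite.

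The set $K\setminus M$ is stable under the affine Weyl group of $M$. Let $x\in K\setminus M$ lie in the alcove. Since $f_x\in S(K)$, the number $(\delta_{w,b},f_x)$ is an integer. By \eqref{eq:int} it could be negative only for $b=1$ and $w=x$, but $x\notin M$. So $f_x$ is nef. The corresponding fibration is infinite, because \eqref{eq:proj} maps its frame into $K$.

If $M\supset A_2$, then the classes $r+(r\cdot x)e$ with $r\in A_2$ are orthogonal to $e$ and $f_x$, and Theorem \ref{thm:crit} (1) applies. So assume that the positive roots $r_1,\dots,r_j$ of $M$ are mutually orthogonal, where $j\ge0$. A dominant root $x\in K\setminus M$ has $r_i\cdot x\in\{0,1\}$. Hence it lies in the alcove, and $(O,f_x)=0$.

Suppose that $K$ has a root $x$ outside the span of the $r_i$. We may take $x$ dominant. The inversion $\iota$ of the elliptic fibration $e$ lies in $\Ine(O)$. It fixes $e$ and $f$, and acts as $-1$ on $M_\Q/\sum\Q r_i=\MW(e)\otimes\Q$. So $\iota(f_x)\ne f_x$, and Theorem \ref{thm:crit} (2) applies to $O$.

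Otherwise, each root in $K\setminus M$ has the form $\frac12(\pm r_a\pm r_b\pm r_c\pm r_d)$. If the quadruples of indices which occur were pairwise disjoint, all components of the root system of $K$ would be $A_1$ or $D_4$. So two different quadruples share an index $i$. Let $x,x'$ be the corresponding dominant roots. The curves $O$ and $e+r_i$ meet once and are orthogonal to $f_x$ and $f_{x'}$, so Theorem \ref{thm:crit} (1) applies.
\end{proof}

\section{Basic lattice case}\label{sec:basic}

Let $\sE$ be the class of positive definite lattices which are $2$-elementary (possibly unimodular) or lie in the genus of $E_8\oplus A_2$ or $E_8\oplus A_3$. We call a lattice of rank at least $10$ \emph{basic} if it is not in $\sE$ but all its proper overlattices are. The aim of this section is the following.

\begin{theorem}\label{thm:basic}
Let $\NS(X)\simeq S(K)$ with $K$ basic. Then the genus of $K$ contains a seed. If this genus contains none of the lattices \eqref{list}, then $X$ has a smooth rational curve with large inertia group.
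\end{theorem}

We need three auxiliary lattices, all deficient. Let $L_7$ be the overlattice of index $3$ of $E_6\oplus\langle24\rangle$. Its root system is $E_6$ and its discriminant form is $\langle3/8\rangle$. Next, for $u_1,u_2\in E_8$ with $u_1\cdot u_2$ odd, consider the sublattice of vectors pairing evenly with both. Its discriminant form is that of the $2$-adic lattice $P(4)$, where $P=\Z_2u_1+\Z_2u_2$. Taking two roots gives $P\simeq A_2\otimes\Z_2$ and a lattice $L_8$ with root system $E_6$. Taking $u_1=(2,0^7)$ and $u_2=\frac12(-3,1^7)$ gives $P\simeq U\otimes\Z_2$ and a lattice $L_8'$ with root system $A_7$.

\begin{lemma}\label{lem:class}
The genus of a basic lattice contains one of the following.
\begin{enumerate}
\item[(A)] A lattice $E_8\oplus M_0$.
\item[(B)] A lattice of rank $10$ whose root system has a component $E_7$ and whose determinant has odd part greater than $3$.
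\item[(C)] A lattice $M_1\oplus M_2$, where $M_1\in\{L_7,L_8,L_8'\}$ and $M_2$ has a vector of norm $4$.
\item[(D)] $A_7\oplus A_1^3$ or $A_7\oplus D_4$.
\item[(E)] $D_8\oplus A_2$, $D_8\oplus A_3$, $D_7\oplus A_3$ or $E_6\oplus A_2^2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $K$ be basic of rank $m$. Put $G=K^*/K$ and $K_p=K\otimes\Z_p$, and let $n_p$ be the rank of the unimodular Jordan component of $K_p$. A positive definite lattice which embeds in every $K_p$ embeds in some member of the genus of $K$ \cite[102:5]{OM}. Assume that (A) fails. Then some $K_p$ does not contain $E_8\otimes\Z_p\simeq U^4$.

By Hensel's lemma, applied to the form $x^2/2$ on $K/pK$, we have $U^4\subset K_p$ if $n_p\ge9$. The same holds if $p=2$, $n_2=8$, and $q_K$ takes a non-integral value on an element of order $2$. Recall also that a maximal $\Z_p$-lattice is a sum of copies of $U$ and an anisotropic lattice of rank at most $4$, and that its discriminant group has length at most $2$.

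\emph{Case 1: $K_2$ is maximal.} For odd $p$, either $K_p$ is maximal or $K$ has index $p$ in a member of $\sE$. So $n_p\ge m-2$, unless $m=10$ and $G\simeq(\Z/3)^3$, in which case $K\sim E_6\oplus A_2^2$. Otherwise the failure of (A) forces $m=10$ and one of two possibilities. Either $p^2\mid\det K$ for some odd $p$, or $K_2$ is the sum of $U^3$ and the anisotropic maximal lattice of rank $4$, so that $\det K=4d$ with $d\equiv7\pmod 8$. In both cases the odd part of $\det K$ exceeds $3$.

The lattice $E_7$ embeds in $K_p$ for odd $p$, since $n_p\ge8$. It embeds in $K_2$ as well, since $E_7\otimes\Z_2\simeq U^3\oplus\langle-2\rangle$ and every maximal $\Z_2$-lattice of rank $4$ represents $-2$. This gives (B).

\medskip
In the remaining cases $K$ has index $2$ in some $K'\in\sE$. Then $n_p\ge9$ for odd $p$. As $n_2$ is even, we get
\begin{equation}\label{eq:star}
n_2\le6,\quad\text{or}\quad n_2=8\text{ and $q_K$ is integral on the elements of order }2 .
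\end{equation}

\emph{Case 2: $K'\sim E_8\oplus A_i$ with $i=2$ or $3$.} The bilinear form on $K'/2K'$ has rank $10$, and $K$ is the kernel of a linear form on this space. By \eqref{eq:star}, the linear form vanishes on the radical, so it is the pairing with some $u\in K'$. Choose $u'$ with $u\cdot u'$ odd. Then $K_2=\langle u,2u'\rangle\oplus\langle u,u'\rangle^\perp$ and $n_2=8$. Since $u/2\in K^*$, condition \eqref{eq:star} gives $u^2\in4\Z$. Hence $\langle u,2u'\rangle\simeq U(2)$ over $\Z_2$, and $K\sim D_8\oplus A_i$.

\emph{Case 3: all overlattices of index $2$ are $2$-elementary.} For each isotropic $y\in G$ of order $2$ we have $2y^\perp\subset\langle y\rangle$, so $|2G|\le4$. The length of $G$ is congruent to $m$ modulo $2$. So is $\log_2|G|$, as one sees from $K'$. Since $2G\ne0$, we get $|2G|=4$. Then $2y^\perp\ne0$, so every such $y$ lies in $2G$. Therefore $G=G_0\perp G_1$, where $G_0$ is $2$-elementary and anisotropic, and $G_1\simeq\Z/8$ or $(\Z/4)^2$.

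We use the classification of finite quadratic forms \cite[Section 1.8]{Ni80}, and the fact that $q_K$ has signature $m$ modulo $8$. The possible $G_0$ are the discriminant forms of
\begin{equation}\label{eq:eight}
0,\quad A_1,\quad A_1^2,\quad A_1^3,\quad D_4,\quad D_4\oplus A_1,\quad D_6,\quad E_7 .
\end{equation}

Let $G_1\simeq\Z/8$. Its form is $\pm q_{A_7}$ or $\pm q_{L_7}$. By \eqref{eq:star}, either $m=10$ and $G_0$ has length $3$, or $m=11$ and $G_0=q_{D_4}$. Comparing signatures, we find $K\sim M_1\oplus M_2$ with $M_1\in\{A_7,L_7\}$ and $M_2\in\{A_1^3,D_4\}$. This is (C) or (D).

Let $G_1\simeq(\Z/4)^2$ be indecomposable. It is the form of $L_8$ or $L_8'$. We get (C), where $M_2$ is the lattice of rank $m-8$ obtained from \eqref{eq:eight} by adding copies of $E_8$.

Finally, let $G_1=\langle c/4\rangle\perp\langle c'/4\rangle$. Then $q_K$ takes the value $1$ on $2G_1$. It cannot do so on $G_0$, since the isotropic elements of order $2$ lie in $2G$. So $|G_0|\le2$, and \eqref{eq:star} gives $G_0=0$ and $m=10$. Now $c+c'\equiv2\pmod 8$. The pairs $(1,1)$ and $(5,5)$ both give the genus of $E_8\oplus\langle4\rangle^2$, and $(7,3)$ gives that of $D_7\oplus A_3$.
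\end{proof}

Two observations will be used repeatedly. First, in any positive definite lattice,
\begin{equation}\label{eq:four}
\begin{gathered}
\text{if $y$ and $y'\ne\pm y$ have norm $4$ and are congruent modulo $2$,}\\
\text{then $(y\pm y')/2$ are orthogonal roots.}
\end{gathered}
\end{equation}
Second, consider the reduced vectors
\begin{equation}\label{eq:flat}
\begin{gathered}
(1^j,0^{n+1-2j},(-1)^j)\in A_n\quad(2\le2j\le n),\qquad (1^{2j},0)\in D_{2j+1}\quad (j\ge2),\\
\text{the dominant vector of norm $4$ in }E_6 .
\end{gathered}
\end{equation}
For each of them, the roots pairing evenly with it and the shortest vectors of its class lie in one hyperplane. These roots form $A_{2j-1}\oplus A_{n-2j}$, $D_{2j}$ and $D_5$ respectively.

\begin{proof}[Proof of Theorem \ref{thm:basic}]
We may assume that $K$ is one of the lattices in Lemma \ref{lem:class}.

\emph{Case (A).} Here $M_0$ has rank between $2$ and $10$, is not $2$-elementary, and is not $A_2$ or $A_3$. Call a reduced $y\in M_0$ with $y^2\ge4$ \emph{thin} if $(M_0)_\Q$ is not spanned by the roots pairing evenly with $y$ together with the vectors of norm at most $6$ in $y+2M_0$.

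For thin $y$ put $\hat y=u+y$, where $u\in E_8$ is the dominant vector of norm $2$ or $4$, chosen so that $\hat y^2\in4\Z$. Then $\hat y$ is admissible and is not in $2K^*$. By Lemma \ref{lem:nb}, $K_{\hat y}$ is deficient and contains $E_7$ or $D_8$, so it is a seed in the genus of $K$. Both choices of $u$ are fundamental weights, so all the $\hat y$ are orthogonal to one $A_2\subset E_8$. Hence Corollary \ref{cor:crit} applies if there are two thin vectors, or if there is one and $M_0$ is deficient.

Suppose first that $M_0$ is deficient. Then $K$ is a seed. We assume that there is no thin vector, and show that $M_0=A_1\oplus\langle4\rangle$. By \eqref{eq:four}, a sum of two orthogonal roots would be conjugate to a thin vector. So the root lattice $R$ of $M_0$ is $0$, $A_1$ or $A_2$, and each class contains at most one pair $\pm y$ of norm $4$.

Assume that some non-zero class has norms in $4\Z$. As there is no thin vector, this class contains a vector $y$ of norm $4$, the lattice $R$ has corank one, and $R$ pairs evenly with $y$. If $r\cdot y=2$ for a root $r$, then $r$ and $y-r$ are orthogonal roots. So $y\perp R$. The lattices $A_1\oplus\langle4\rangle$ and $A_2\oplus\langle4\rangle$ have no proper overlattice, so $M_0$ is one of them. In the second, the sum of $y$ and the highest root is thin. Hence $M_0=A_1\oplus\langle4\rangle$.

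If there is no such class, then $M_0$ has rank $2$, has no vector of norm $4$, and its distinct non-zero classes pair oddly. Take a non-zero class without roots. No root pairs evenly with it. If it contained $y$ and $y'\ne\pm y$ of norm $6$, one of $(y\pm y')/2$ would have norm $4$. So this class gives a thin vector, a contradiction.

Suppose next that $M_0$ is not deficient. The fibration $e$ has a fiber of type $II^*$, so $\MW(e)$ has no torsion, and $M_0$ is a root lattice. As it is not $2$-elementary, $M_0=R_1\oplus R_2$ with $R_1$ one of the lattices in \eqref{eq:flat}. For $y_1\in R_1$ as in \eqref{eq:flat} and $y_2\in R_2$ reduced, possibly zero, the vector $y_1+y_2$ is thin once its norm is at least $4$. This gives a thin vector in all cases, hence a seed. It gives two if
\begin{itemize}
\item $R_2\ne0,A_1,A_2$, by taking $y_2$ of norms $2$ and $4$; or
\item $R_2\neq0$ and $R_1\ne A_2,A_3$, by taking $y_1^2\ge4$ and $y_2$ of norms $0$ and $2$; or
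\item $R_1=A_n$ with $n\ge6$, by taking $y_1$ of norms $4$ and $6$.
\end{itemize}
For $M_0=D_9$, the vector $y=(1^8,0)$ is itself admissible with $K_y$ deficient, and Corollary \ref{cor:crit} (2) applies to $y$ and $\hat y$. The lattices $M_0$ left over are $A_4$, $A_5$, $D_5$, $D_7$, $E_6$, $A_2\oplus A_1$, $A_2^2$ and $A_3\oplus A_1$, all in \eqref{list}.

\emph{Case (B).} Consider a lattice of rank $10$ which contains $D_7$ or $E_7$ and is not deficient. Its root system has one component of type $D_n$, $E_7$ or $E_8$, and the others have total rank at most $3$. So its determinant has odd part $1$ or $3$. Therefore $K$ is a seed. By Lemma \ref{lem:nb} and Corollary \ref{cor:crit} (1), it suffices to find an admissible $v$, pairing evenly with some $A_2$, such that $K_v$ contains $D_7$ or $E_7$.

The lattice $M_0=E_7^\perp\subset K$ has rank $3$, so some non-zero class of $M_0/2M_0$ has norms in $4\Z$. Let $y$ be a shortest vector of this class. A vector of $K\setminus(E_7\oplus M_0)$ has the form $w+g$ with $w\in E_7^*\setminus E_7$ and $g\in M_0^*$. Here $w^2\in\frac32+2\Z$ and $g^2\in\frac12+2\Z$. Moreover $g^2\ne\frac12$, since $E_7$ is a component of the root system.

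If $y^2\ge8$, then $y+2K$ has no vector of norm less than $8$, because $(2w)^2\ge6$. A shortest vector $v$ of this class is admissible, pairs evenly with $E_7$, and has $K_v\supset E_7$.

If $y^2=4$, take $D_6\subset E_7$ with the usual orthonormal vectors $\varepsilon_i$, and put $v=2\varepsilon_1+y$. A shorter vector in $v+2K$ would be $(2\varepsilon_1+2w)+(y+2g)$, with both summands of norm $2$. Then $g^2+(g+y)^2=3$, so $g$ or $g+y$ would have norm $\frac12$, which is impossible. Thus $v$ is admissible. It pairs evenly with $D_6$, and the roots $\pm\varepsilon_i\pm y/2$ of $K_v$ extend $D_6$ to $D_7$.

\emph{Case (C).} The lattice $K$ is a seed. Let $u$ be a sum of two orthogonal roots of some $A_3\subset M_1$, and let $y\in M_2$ have norm $4$. Then $v=u+y$ is admissible and pairs evenly with $A_3$. By \eqref{eq:four}, the $M_1$-components of all roots of $K_v$ lie in the span of the roots of $M_1$. So $K_v$ is deficient, and Corollary \ref{cor:crit} (1) applies.

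\emph{Case (D).} Let $v$ be the sum of $(1,1,0^4,-1,-1)\in A_7$ and one of the three dominant vectors of norm $4$ in $A_1^3$ or $D_4$. These $v$ are admissible and not in $2K^*$, and the $K_v$ are deficient by \eqref{eq:flat}. The middle $A_3\subset A_7$ is orthogonal to each $v$ and is a component of the root system of $K_v$. So $K_v$ is a seed, and Corollary \ref{cor:crit} (2) applies.

\emph{Case (E).} Only a seed is required. Take $(1^6,0,\dots)$ in $D_8$ or $D_7$, or the dominant vector of norm $4$ in $E_6$, and add the highest roots of the other summands. The resulting $v$ is admissible of norm $8$ and is not in $2K^*$. The lattice $K_v$ is deficient by \eqref{eq:flat} and contains $D_5$, so it is a seed.
\end{proof}

\section{Zero entropy case}\label{sec:zero}

In this section we prove Theorem \ref{thm:zero} and deduce Theorem \ref{thm:main}. Theorem \ref{thm:zero} is contained in \cite{Ni81}, \cite{Yu24}, \cite{BM22}. Our proof uses a covering argument in the manner of Conway \cite{Con83}.

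\begin{theorem}\label{thm:zero}
If $\NS(X)$ is one of the lattices excluded in Theorem \ref{thm:main} (3), then $X$ has no automorphism of positive entropy.
\end{theorem}

\begin{lemma}\label{lem:cover}
Let $\NS(X)\simeq S(M)$ with $M$ deficient. Assume that $M_\R$ is covered by the closed balls
$$(x-w)^2\le2\quad(w\in M),\qquad (x-w/2)^2\le\tfrac12\quad(w\in M,\ w^2\equiv2 \bmod 4).$$
Then $\Aut(X)$ preserves $e$.
\end{lemma}

\begin{proof}
If $f_x$ is nef, then $x$ lies in the interior of no ball. The family of balls is locally finite, so those with $x$ on their boundary cover a neighbourhood of $x$. Hence the vectors from $x$ to their centers span $M_\R$. By \eqref{eq:int} and \eqref{eq:proj}, these vectors are proportional to roots of the frame of $f_x$. So $e$ is the only infinite fibration.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:zero}]
By the Torelli theorem, the assertion depends only on $\NS(X)$. It holds whenever $\Aut(X)$ preserves a non-zero nef class.

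In the $2$-elementary case, a central involution fixes pointwise exactly one curve of positive genus. For $M=E_8\oplus A_2$ and $E_8\oplus A_3$, the group $\Aut(X)$ is finite. Both facts are in \cite{Ni81}. For $M=E_6\oplus A_2^2$, we may choose $X$ with a non-symplectic automorphism of order $3$ which acts trivially on $\NS(X)$, hence is central, and which fixes pointwise exactly one elliptic curve \cite{AS08}. For the other twelve genera we verify the hypothesis of Lemma \ref{lem:cover}.

\emph{Seven sublattices of $D_{16}^+$.} Choose disjoint blocks of coordinates of sizes
$$(3),\quad(4),\quad(5),\quad(3,2),\quad(3,3),\quad(6),\quad(4,2),$$
and let $M$ consist of the vectors of the unimodular lattice $D_{16}^+$ which are constant on each block. Then $M$ is deficient. It is the orthogonal complement of a primitive sublattice $A_2$, $A_3$, $A_4$, $A_2\oplus A_1$, $A_2^2$, $A_5$, $A_3\oplus A_1$ respectively. So $M\sim E_8\oplus M_0$ with
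$$M_0=E_6,\quad D_5,\quad A_4,\quad A_5,\quad A_2^2,\quad A_2\oplus A_1,\quad A_3\oplus A_1 .$$

Regard the other coordinates as blocks of size $1$. Let $x\in M_\R$, and let $d$ be its distance to $M$. Let $k_j$ be the size of the $j$-th block and $a_j\in[0,\frac12]$ the distance from its coordinate to $\Z$. Translating by $(\frac12,\dots,\frac12)\in M$ if necessary, we may assume $\sum k_ja_j\le4$.

Round each block to the nearest integer. If the coordinate sum is odd, round one block of odd size the other way. This shows
$$d^2\le\sum k_ja_j^2+c,\qquad c:=\min_{k_j\text{ odd}}k_j(1-2a_j)\le1 .$$
For odd $k_j$ we have $k_ja_j^2\le a_j(k_j-c)/2$. So, with $\sigma=\sum_{k_j\text{ odd}}a_j$,
$$d^2\le\tfrac12\sum k_ja_j+c\,(1-\sigma/2).$$
Suppose that $d^2>2$. Then $\sigma<2$, and $c\le1$ gives $\sum k_ja_j-\sigma>2$. The left side is at most $\sum\lfloor k_j/2\rfloor$, so this is impossible in the first five cases.

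In the last two cases, it says that $\beta:=\sum_{k_j\text{ even}}k_j(\frac12-a_j)<1$. Also $\sigma\le1+\beta$. Let $\alpha$ be the largest $a_j$ with $k_j=1$. Then $c=1-2\alpha$ and
$$P:=\sum_{k_j=1}a_j^2\le\alpha(1+\beta),\qquad Q:=\sum_{k_j\text{ even}}k_j(\tfrac12-a_j)^2\le\beta^2/2 .$$
Hence
$$2<d^2\le P+c+\tfrac32-\beta+Q\le2+(1-\beta)\Big(\frac{1-\beta}2-\alpha\Big).$$
So $\alpha<(1-\beta)/2$ and $P+Q<\frac12$. But $P+Q=(x-w/2)^2$ for some $w\in M$ with ten even and six odd coordinates. So $x$ lies in a ball of the second kind.

\emph{The last five lattices.} For $N=E_7$, $E_8$ or $\langle2k\rangle$, let $g_N$ be respectively the fundamental weight of norm $\frac32$, half the dominant vector of norm $4$, or half a generator. Let $\Delta_N$ be the alcove in the first two cases and the segment $[0,g_N]$ in the third. Define
$$\Phi(j/2+t)=j/2+2t^2\qquad(j\in\Z_{\ge0},\ 0\le t\le\tfrac12).$$
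Then $\Phi(s)$ is the maximum of $\sum2t_l^2$ subject to $t_l\in[0,\frac12]$ and $\sum t_l=s$. So $\Phi$ is increasing and superadditive. For $x\in\Delta_N$ and $s=x\cdot g_N$, we claim that
\begin{equation}\label{eq:phi}
x^2\le\begin{cases}1-2(1-s)^2&\text{if $N=E_7$ or $E_8$, and }\frac12\le s\le1,\\ \Phi(s)&\text{otherwise.}\end{cases}
\end{equation}

For $\langle2k\rangle$ we have $x^2=2s^2/k\le\Phi(s)$. For $E_7$ and $E_8$, the inverse Cartan matrices show that every non-zero vertex of the alcove has $x^2=s\ge\frac12$, with one exception. The exception has $(s,x^2)=(\frac34,\frac78)$ for $E_7$ and $(\frac56,\frac89)$ for $E_8$. By convexity $|x|\le\sqrt2\,s$ on the alcove, which proves the claim for $s\le\frac12$. For $E_8$, the only point with $s\ge1$ is $g_N$. For $E_7$, the symmetry of the alcove exchanging $0$ and $g_N$ sends $s$ to $\frac32-s$ and preserves $x^2-s$, which settles $s\ge1$. Finally, the convex function $x^2+2(1-s)^2$ is at most $1$ on the slices $s=\frac12$ and $s=1$, and at the vertices between them. This proves \eqref{eq:phi}.

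Now let $\bigoplus N_i$ be one of
$$E_7^2\oplus\langle4\rangle,\quad E_7\oplus A_1^2\oplus\langle6\rangle,\quad E_7\oplus A_1^3\oplus\langle4\rangle,\quad E_7\oplus A_1\oplus\langle4\rangle^2,\quad E_8\oplus A_1\oplus\langle4\rangle,$$
where $A_1=\langle2\rangle$. Put $g=(g_{N_i})$. For $x=(x_i)\in\Delta:=\prod\Delta_{N_i}$, put $s_i=x_i\cdot g_{N_i}$. Then
\begin{equation}\label{eq:half}
x\cdot g\le2\quad\Longrightarrow\quad x^2\le2 .
\end{equation}
Indeed, if no factor is in the first case of \eqref{eq:phi}, then $x^2\le\Phi(2)=2$. If exactly one is, say $N_1$, then $x^2\le1-2(1-s_1)^2+\Phi(2-s_1)=2$. If two are, the third factor is $\langle4\rangle$, and $x_3^2=s_3^2\le2(1-s_1)^2+2(1-s_2)^2$.

In the first four cases $g^2=4$, and we put $M=\bigoplus N_i+\Z g$. These lattices are deficient, with discriminant forms
$$\langle7/4\rangle,\qquad q_{U(2)}\perp\langle2/3\rangle,\qquad q_{U(2)}\perp\langle3/4\rangle,\qquad \langle7/4\rangle\perp\langle3/4\rangle .$$
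So they lie in the genera of $E_8\oplus D_7$, $D_8\oplus A_2$, $D_8\oplus A_3$ and $D_7\oplus A_3$. The reflections in the walls of $\Delta$ preserve $M$, and $\Delta$ has a symmetry exchanging $0$ and $g$. By \eqref{eq:half}, the balls of the first kind cover $M_\R$.

In the fifth case we put $M=\bigoplus N_i$. Here $2g\in M$ has norm $10$. If $x\cdot g>2$, the non-negative numbers $t_i=g_{N_i}^2-s_i$ have sum less than $\frac12$. Then \eqref{eq:phi} gives
$$(x-g)^2\le(2t_1-2t_1^2)+2t_2^2+t_3^2\le2t_1-2t_1^2+2(\tfrac12-t_1)^2=\tfrac12 .$$
So the balls centered at $0$ and $g$ cover $\Delta$, and their reflected images cover $M_\R$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Clearly (2) implies (1), and (1) implies (3) by Theorem \ref{thm:zero}. Assume (3), and write $\NS(X)\simeq S(M)$ by Lemma \ref{lem:U}. If $M\in\sE$, then $X$ is $2$-elementary with $\rho(X)+a=22$, and (2) is \cite[Theorem 1.3 (1)]{OY19}. Otherwise let $K$ be maximal among the overlattices of $M$ which are not in $\sE$. Then $K$ is basic. If $K=M$, then (2) follows from Theorem \ref{thm:basic}. If $K\ne M$, the genus of $K$ contains a seed by Lemma \ref{lem:U} and Theorem \ref{thm:basic}, and (2) follows from Theorem \ref{thm:sub}.

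For the last assertion, $\langle4\rangle\oplus\langle-4\rangle^{10}$ embeds primitively in the K3 lattice by \cite[Theorem 1.12.4]{Ni80}. A K3 surface with this N\'eron--Severi lattice has no smooth rational curve. Its automorphism group therefore maps onto a subgroup of finite index of ${\rm O}(1,10;\Z)$, and so has elements of positive entropy.
\end{proof}

\section{Coble surface case}\label{sec:coble}

This section proves Theorem \ref{thm:coble}. Let $\Sigma\in\sV^\circ$, and let $R_1,\dots,R_{10}\subset Y$ be the exceptional curves. Contracting $R_i$ gives a surface $Z_i$ on which $B$ becomes a nodal curve $\bar B\in|-2K_{Z_i}|$. A cubic through the other nine nodes gives $H\in|-K_{Z_i}|$. The pencil spanned by $\bar B$ and $2H$ is a genus one fibration $Z_i\to\PP^1$ whose only multiple fiber is $2H$. Its Jacobian $J_i$ is a rational elliptic surface (see \cite[Sections 2, 3]{CD12}).

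As $\rho(\tilde Y)=11$, the covering involution preserves each smooth rational curve on $\tilde Y$, so each such curve meets the ramification curve. A reducible fiber of $Z_i$, or a singular $H$, would produce a curve violating this. So $H$ is smooth, all fibers are irreducible, and $\MW(J_i)\simeq E_8$.

Translations by $\MW(J_i)$ fix the node of $\bar B$, so they lift to $Y$. On $B$ they fix the two points of $B\cap R_i$ and act through the specialization map
$$\lambda_i:\MW(J_i)\to\C^\times$$
to the smooth part of the nodal fiber. In particular $\ker\lambda_i\subset\Ine(B)$.

The idea of disproving finite generation through the action near a rational curve goes back to Lesieutre \cite{Le18}. An inertia group on a rational surface which is not finitely generated appears in \cite{DOYZ26}.

\begin{lemma}\label{lem:fg}
Let $\Sigma\in\sV^\circ$, and assume that $\lambda_{10}$ takes a transcendental value. Then $\Ine(B)$ is trivial or not finitely generated.
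\end{lemma}

\begin{proof}
The transcendental lattice of $\tilde Y$ has odd rank, so automorphisms act on the $2$-form by $\pm1$. We may therefore identify $\Aut(Y)$ with the group of symplectic automorphisms of $\tilde Y$, and $B$ with the ramification curve. Let $\sI$ be its ideal sheaf. The $2$-form gives an equivariant isomorphism $\sI/\sI^2\simeq T_B$. Hence $\Ine(B)$ acts trivially on every $\sI^k/\sI^{k+1}$.

Assume that $\Ine(B)\ne1$. Let $k\ge1$ be maximal such that it acts trivially on $\mathcal O_{\tilde Y}/\sI^k$. Sending $g$ to the derivation $g^*-1$ modulo $\sI^{k+1}$ defines a non-zero $\Aut(Y)$-equivariant homomorphism
$$\Ine(B)\to H^0(B,T_{\tilde Y}|_B\otimes T_B^{k}).$$
The bundle $T_{\tilde Y}|_B$ is an extension of $T_B^{-1}$ by $T_B$. So we get a non-zero equivariant homomorphism to $H^0(B,T_B^j)$ with $j=k-1$ or $j=k+1$. Here $j\ge1$, because the action on $\sI/\sI^2$ is trivial.

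Suppose that $\Ine(B)$ is finitely generated, and let $V\ne0$ be the complex span of the image. Then all eigenvalues of $\Aut(Y)$ on $V$ are algebraic. Choose a coordinate $z$ with $B\cap R_{10}=\{0,\infty\}$. Some automorphism acts by $z\mapsto\mu z$ with $\mu$ transcendental. Its eigenvalues on $H^0(B,T_B^j)$ are $\mu^{-j},\dots,\mu^j$. Hence $V$ is spanned by $(z\partial_z)^j$, and $\Aut(Y)$ preserves $B\cap R_{10}$.

As $R_9$ and $R_{10}$ are disjoint, $\lambda_9$ then takes only the values $\pm1$, so its kernel contains a root of $E_8$. But a section of height $2$ of $J_9$ is disjoint from the zero section, so it cannot specialize to $1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:coble}]
Since $\sV^\circ$ is dense, for (1) it suffices to approximate a given $\Sigma\in\sV^\circ$. Put $Z=Z_{10}$ and $J=J_{10}$. Let $\bar B$ and $2H$ lie over $t_0$ and $t_1$. The Tate--Shafarevich group of $J$ vanishes, so $Z$ is the logarithmic transform of $J$ defined by a point of order $2$ in the smooth fiber over $t_1$ \cite[Chapter I]{FM94}.

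As its fibers are irreducible, $J$ is the blow-up of $\PP^2$ at nine distinct points of a nodal cubic $\Gamma$, the fiber over $t_0$. Identify the smooth part of $\Gamma$ with $\C^\times$, with a flex as origin. The nine points then have product $1$. Conversely, each nearby $z=(z_1,\dots,z_9)$ with product $1$ is the base locus of a pencil containing $\Gamma$. This gives a family $J_z\to\PP^1$ deforming $J$, with irreducible fibers and with fiber $\Gamma$ over $t_0$.

Continue the point of order $2$, and perform the logarithmic transformation on $J_z$ at a point $t$ near $t_1$. We obtain a smooth family $Z_{z,t}$ deforming $Z$. By the stability of $(-1)$-curves, $Z_{z,t}$ is a blow-up of $\PP^2$ at nine points, and its fiber over $t_0$ maps to a sextic $\Sigma_{z,t}\in\sV$ close to $\Sigma$. Let $P_1,\dots,P_9$ be the exceptional sections of $J_z$, with $P_9$ as zero. Then $P_1,\dots,P_8$ are independent in $\MW(J_z)$, and for $\Sigma_{z,t}$ we have $\lambda_{10}(P_i)=z_i/z_9$.

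Multiplicatively dependent pairs are dense in $(\C^\times)^2$, since $\Q\log\mu+2\pi i\,\Q$ is dense in $\C$ when $|\mu|\ne1$. So we can choose $z$, arbitrarily close to its original value, such that
$$(z_1/z_9)^a(z_2/z_9)^b=1\quad\text{for some }(a,b)\in\Z^2\setminus\{0\},$$
and such that $z_3/z_9$ is transcendental. Fix this $z$. For every $t$, translation by $aP_1+bP_2$ is then a non-trivial element of $\Ine(B)$.

We claim that $\Sigma_{z,t}\in\sV^\circ$ for all but countably many $t$. Its K3 cover has a genus one fibration whose Jacobian $\tilde J$ is the base change of $J_z$ by the double cover of $\PP^1$ branched at $t_0$ and $t$. The only reducible fiber has type $I_2$, so the Picard number is $3+{\rm rank}\,\MW(\tilde J)$. If this exceeds $11$, some section of $\tilde J$ does not come from $J_z$. It gives a morphism $\nu:\PP^1\to J_z$, birational onto a bisection, with $\nu^{-1}(\Gamma)=\{\infty\}$. This bisection determines $t$.

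Suppose that this happens for uncountably many $t$. The scheme of morphisms $\PP^1\to J_z$ has countably many components, so we get a dominant morphism $T\times\mathbb A^1\to J_z\setminus\Gamma$ for some smooth curve $T$. Since $\Gamma$ is a nodal anticanonical curve, $J_z\setminus\Gamma$ carries a non-zero logarithmic $2$-form. Its pull-back would be a non-zero logarithmic $2$-form on $T\times\mathbb A^1$, and there is none. This proves the claim.

For the $t$ given by the claim, $\Ine(B)$ is large by \cite[Theorem 1.3 (2)]{OY19}, and is not finitely generated by Lemma \ref{lem:fg}. This proves (1).

The values of $\lambda_{10}$ are algebraic functions on the irreducible variety $\sV$, and the family $\Sigma_{z,t}$ shows that they are not all constant. So one of them is transcendental for very general $\Sigma$, and (2) follows from Lemma \ref{lem:fg}.
\end{proof}

\end{document}
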